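\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\defn#1{{\bfseries\itshape #1}}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\xx{\mathbf{x}}
\def\rr{\mathbf{r}}
\def\pp{\mathbf{p}}
\def\FF{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\Ck{\cos_\kappa}
\def\Sk{\sin_\kappa}
\DeclareMathOperator{\wt}{wt}

\title{Integrable 2-body problems on spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all masses and all smooth potentials for which the 2-body problem on a sphere or a hyperbolic space, of any dimension at least 2, has an additional first integral rational in the momenta. Apart from free motion there are exactly two families. In the first the masses are equal and the potential is a quadratic polynomial in the (circular or hyperbolic) cosine of the distance. In the second the masses are in the ratio $3:1$ and the potential is linear in this cosine. We give the integrals explicitly; they have degrees 4 and 6. On surfaces, and for potentials rational in the sine and cosine of the distance, we show that the same classification holds for meromorphic integrals.
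\end{abstract}

\tableofcontents

\section{Introduction}

Two particles in Euclidean space form an integrable system for every interaction potential $V(q)$ depending on their distance $q$, because the centre of mass can be split off. On a space of constant curvature $\kappa\neq0$ this is no longer possible. Reduction by the isometries leaves a system with 2 degrees of freedom \cite{Sh,BMK,BGMM,GM,Ar}, which needs one more first integral to be integrable. For the history of the problem, which goes back to Lobachevsky and Bolyai, see \cite{BMB,Sh}.

The subject of this paper is the question: \emph{for which potentials and masses does the missing integral exist?} Shchepetilov \cite{Sh} singled out this problem in 2006, and observed that the usual methods do not cope with an unknown function. The negative results obtained so far indeed concern particular potentials. Meromorphic non-integrability for the analogues of the Newton and Hooke potentials was proved in \cite{Z01,MP} for the restricted problem and in \cite{Sh} for the full one; see also \cite{Sh2}. Recently Bolotin \cite{Bol} constructed chaotic motions on the sphere when the potential has a Newtonian singularity and one mass is much smaller than the other. On the positive side, Arathoon \cite{Ar} showed that the reduced problem of two equal masses on $S^3$ is that of a symmetric 4-dimensional top. The potential $\cos q$ corresponds to the Lagrange top, which is integrable \cite{Be}.

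We answer the question completely for integrals that are polynomial or rational in the momenta. The potential is only assumed to be smooth on some interval of distances. As in the work of Garc\'ia-Naranjo and Montaldi \cite{GM}, we treat all curvatures together using the functions
$$\Ck(q)=\cos(\sqrt\kappa\,q),\qquad \Sk(q)=\sin(\sqrt\kappa\,q)/\sqrt\kappa ,$$
which are real and analytic in $(\kappa,q)$. The answer depends neither on the dimension nor on the sign of $\kappa$. Leaving aside constant potentials, the integrable problems form two families.

\begin{description}
\item[Equal masses:] Here $V=\alpha\Ck^2(q)+\beta\Ck(q)$, and there is an integral of degree 4 in the momenta. The case $\alpha=0$ is Arathoon's. Under his correspondence, the case $\beta=0$ becomes a top in a quadratic field, of the kind integrated by Bogoyavlenskii \cite{Bog}.

\item[Mass ratio $3:1$:] Here $V=\beta\Ck(q)$, and there is an integral of degree 6. On the sphere, with $\beta<0$, this describes two beads joined by a linear spring along the chord. To our knowledge it is the first integrable curved 2-body problem in which distinct, finite masses interact.
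\end{description}

In particular, for any other mass ratio there is no integrable interaction at all. For no masses is there an integrable potential that is singular at collision, and in hyperbolic space there is none, other than the constants, whose force decays at infinity.

The proof that the list is complete uses two limits. In Section~\ref{sec:fast} the particles move fast, so that the potential is a perturbation of free motion, as in the methods of Bruns and Poincar\'e (see \cite{K}). We find that $V$, regarded as a function of the positions of two points on two geodesics, must solve a partial differential equation with constant coefficients. This forces it to be a polynomial in $\Ck(q)$, and so disposes of the unknown function. In Section~\ref{sec:collinear} we linearize along the collinear motions, as in \cite{Sh}. However, rather than fixing the total momentum we treat it as a spectral parameter. The recursion of finite-gap theory must then terminate, and for a polynomial of degree $n$ this produces positive integers $k_+,k_-$, proportional to the two masses, such that
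$$(k_++k_-)\,n=4 .$$
Every solution of this equation is realized by one of the two families. The second argument also gives the classification for meromorphic integrals, when $V$ is a rational function of $\Ck(q)$ and $\Sk(q)$.

Our results make no claim about integrals that are merely smooth or real-analytic, so they neither contain nor follow from those of \cite{Bol}. Nor do we exclude integrability at exceptional values of the momentum, whereas the results of \cite{Sh} for its two potentials apply to individual values.

\section{Integrable potentials}
\label{sec:main}

\subsection{Equations of motion}

Let $\kappa\neq0$ and $d\geq2$. Give $\R^{d+1}$ a scalar product that is positive definite if $\kappa>0$, and of signature $(+,-,\dots,-)$ if $\kappa<0$. The space of curvature $\kappa$ is (a component of) the quadric $\xx\cdot\xx=1$ with metric $\kappa^{-1}\d\xx\cdot\d\xx$. Consider particles of masses $\mu_1,\mu_2>0$ at $\xx_1,\xx_2$, so that $u=\xx_1\cdot\xx_2=\Ck(q)$. The potential $V$ is a smooth function on an open interval $I\subset(0,\infty)$, with $I\subset(0,\pi/\sqrt\kappa)$ if $\kappa>0$. Writing $\kappa V(q)=f(u)$, the Lagrangian multiplied by $\kappa$ is $\frac12\mu_1\dot\xx_1\cdot\dot\xx_1+\frac12\mu_2\dot\xx_2\cdot\dot\xx_2-f(u)$. Hence
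$$\ddot\xx_1=-(\dot\xx_1\cdot\dot\xx_1)\,\xx_1-\mu_1^{-1}f'(u)\,(\xx_2-u\,\xx_1),$$
and symmetrically for $\xx_2$. The invariants of the isometry group are $u$ and
$$a=\dot\xx_1\cdot\xx_2,\qquad b=\xx_1\cdot\dot\xx_2,\qquad e_j=\dot\xx_j\cdot\dot\xx_j,\qquad w=\dot\xx_1\cdot\dot\xx_2 .$$
For every $d$ and $\kappa$ they satisfy
\begin{equation}\label{eq:invariants}
\begin{aligned}
\dot u&=a+b, & \dot w&=-e_1b-e_2a+uf'\,(b/\mu_1+a/\mu_2),\\
\dot e_1&=-2f'a/\mu_1,\qquad & \dot a&=w-ue_1-(1-u^2)f'/\mu_1,\\
\dot e_2&=-2f'b/\mu_2, & \dot b&=w-ue_2-(1-u^2)f'/\mu_2 .
\end{aligned}
\end{equation}

Split the velocity of particle $j$ into a component $r_j\in\R$ along the geodesic directed from $\xx_1$ to $\xx_2$ and a transverse component $t_j\in\R^{d-1}$. The two transverse spaces are identified by parallel transport. With $\tau_{jk}=\langle t_j,t_k\rangle$ we have
\begin{equation}\label{eq:dictionary}
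a=\kappa\Sk(q)\,r_1,\quad b=-\kappa\Sk(q)\,r_2,\quad e_j=\kappa(r_j^2+\tau_{jj}),\quad w=\kappa(ur_1r_2+\tau_{12}).
\end{equation}
The coordinates on the reduced space are $q$ and the \defn{velocity variables}. These are $(r_1,r_2,t_1,t_2)$ if $d=2$, and $(r_1,r_2,\tau_{11},\tau_{12},\tau_{22})$ if $d\geq3$. The energy and the Casimirs are
\begin{align*}
H&=T+V(q),\qquad T=\tfrac12\mu_1(r_1^2+\tau_{11})+\tfrac12\mu_2(r_2^2+\tau_{22}),\\
C&=\mu_1^2(r_1^2+\tau_{11})+\mu_2^2(r_2^2+\tau_{22})+2\mu_1\mu_2\bigl(r_1r_2+\Ck(q)\,\tau_{12}\bigr),\\
\Gamma&=\Sk^2(q)\,(\tau_{11}\tau_{22}-\tau_{12}^2).
\end{align*}
The last is proportional to the squared norm of the constant 4-vector $\xx_1\wedge\xx_2\wedge\dot\xx_1\wedge\dot\xx_2$, and is omitted if $d=2$. In that case \eqref{eq:invariants} and \eqref{eq:dictionary} give
\begin{equation}\label{eq:motion}
\dot q=r_2-r_1,\qquad \dot r_1=\varpi_1t_1+\frac{V'}{\mu_1},\qquad \dot r_2=\varpi_2t_2-\frac{V'}{\mu_2},\qquad \dot t_j=-\varpi_jr_j,
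\end{equation}
where
$$\varpi_1=\frac{t_2-\Ck(q)\,t_1}{\Sk(q)},\qquad \varpi_2=\frac{\Ck(q)\,t_2-t_1}{\Sk(q)} .$$
This is the 5-dimensional Poisson system of \cite{BGMM,GM}. The momenta used there are related to the velocity variables by an invertible linear map depending on $q$.

\subsection{Classification}

By an \defn{additional rational integral} we mean a first integral of the reduced system that is a quotient of two polynomials in the velocity variables, with coefficients smooth in $q\in I$. We require it to be defined, with differential independent of those of $H$ and the Casimirs, on a dense set.

\begin{theorem}[Rational integrals]\label{th:rational}
Let $\kappa\neq0$ and $d\geq2$, and let $V$ be smooth and non-constant on $I$. The 2-body problem has an additional rational integral if and only if one of the following holds, for some constants $\alpha,\beta$ and up to an additive constant in $V$:
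\begin{enumerate}
\item[\rm(i)] $\mu_1=\mu_2$ and $V(q)=\alpha\Ck^2(q)+\beta\Ck(q)$;
\item[\rm(ii)] $\mu_1=3\mu_2$ or $\mu_2=3\mu_1$, and $V(q)=\beta\Ck(q)$.
\end{enumerate}
\end{theorem}

If $V$ is a rational function of $\Ck(q)$ and $\Sk(q)$, then \eqref{eq:motion} defines a holomorphic system on the set of points $(e^{i\sqrt\kappa\,q},r_1,r_2,t_1,t_2)\in\CC^*\times\CC^4$ where $\Sk(q)\neq0$ and $V$ is finite. We call it the complexified system.

\begin{theorem}[Meromorphic integrals]\label{th:meromorphic}
Let $\kappa\neq0$ and $d=2$, and let $V$ be a non-constant rational function of $\Ck(q)$ and $\Sk(q)$. Suppose that neither {\rm(i)} nor {\rm(ii)} holds. Then, for all but countably many $c\in\CC$, the complexified system has no meromorphic first integral independent of $H$ on the symplectic leaf $C=c$.
\end{theorem}

The non-existence statements are proved in Sections~\ref{sec:leading}--\ref{sec:proofs}. For existence, we may relabel the particles and rescale the Lagrangian so that $\mu_1\geq\mu_2=1$. Put
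$$D=\mu_1^2e_1-\mu_2^2e_2,\qquad m=\mu_1a-\mu_2b .$$

\begin{proposition}\label{prop:integrals}
In every dimension, the following polynomials are additional integrals.
\begin{description}
\item[$\mu_1=\mu_2=1$ and $f=\alpha u^2+\beta u$\,:]
\begin{equation}\label{eq:F4}
F_4=D^2+4\beta\bigl(2w+u(e_1+e_2)\bigr)-4\alpha m^2 .
\end{equation}
\item[$\mu_1=3$, $\mu_2=1$ and $f=\beta u$\,:]
\begin{equation}\label{eq:F6}
F_6=e_2D^2-6\beta D\,(3w+ue_2)-9\beta^2m^2 .
\end{equation}
\end{description}
\end{proposition}

\begin{proof}
For any masses and potential, \eqref{eq:invariants} gives
$$\dot D=-2f'm,\qquad \dot m=(\mu_1-\mu_2)w-u(\mu_1e_1-\mu_2e_2).$$
In the first case let $Z=2w+u(e_1+e_2)$. Then $\dot Z=Dm$ and $\dot m=-uD$, so
$$\dot F_4=-4(2\alpha u+\beta)Dm+4\beta Dm+8\alpha uDm=0 .$$
In the second case let $Z=3w+ue_2$. Then
$$\dot D=-2\beta m,\qquad \dot e_2=-2\beta b,\qquad 3\dot m=2Z-uD,\qquad 3\dot Z=3\beta um-bD-2e_2m .$$
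The derivatives of the three terms of $F_6$ are therefore
$$-2\beta D(bD+2e_2m),\qquad 2\beta D(bD+2e_2m)+6\beta^2m(2Z-uD),\qquad -6\beta^2m(2Z-uD),$$
and their sum is zero.

For independence it suffices, by analyticity, to consider the terms of highest degree in the velocities. The functions $e_1,e_2$ and the Casimirs are independent, and neither $D^2$ nor $e_2D^2$ is a function of $\mu_1e_1+\mu_2e_2$.
\end{proof}

\subsubsection{Flat case: $\kappa=0$}

Both families continue through zero curvature when written in terms of the chordal distance $\rho=2\Sk(q/2)$, for which $u=1-\frac12\kappa\rho^2$. Take $d=2$. For equal masses and $V=A\rho^2+B\rho^4$ we have $\alpha=4B/\kappa$ and $\beta=-2A-8B/\kappa$ in \eqref{eq:F4}, and
$$\kappa^{-1}F_4-4\beta C=4(4B+\kappa A)\,\rho^2(t_2-t_1)^2+\kappa\left[(r_1^2+t_1^2-r_2^2-t_2^2)^2+4V\,(r_1+r_2)^2\right].$$
At $\kappa=0$ this is $64B$ times the square of the angular momentum about the centre of mass. So for this family the integral responsible for integrability in the plane survives the introduction of curvature.

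The second family has a different origin. For $V=A\rho^2$ we have $\beta=-2A$, and as $\kappa\to0$,
$$\kappa^{-2}F_6\longrightarrow \tfrac32A\|\pp\|^4-36A\left(\tfrac38(\pp\cdot\dot\rr)^2+A(\pp\cdot\rr)^2\right).$$
Here $\pp$ is the total linear momentum and $\rr$ is the relative position. The bracket is $\|\pp\|^2$ times the energy of the harmonic oscillation in the direction in which the centre of mass travels.

\section{Leading terms}
\label{sec:leading}

Multiplying $q,r_j,t_j$ by $\sqrt\kappa$ and $V$ by $\kappa$ transforms the equations into those for $\kappa=1$. This also works for $\kappa<0$ if we allow complex variables. Until Section~\ref{sec:proofs} we therefore take $\kappa=1$ and $d=2$, and work over $\CC$.

Let $K$ be the field of meromorphic functions on a disc $\Delta$ in the $q$-plane. We shrink $\Delta$ whenever convenient. Let $V\in K$ be non-constant, and write $V=f(\cos q)$. The vector field \eqref{eq:motion} is a derivation of $\FF=K(r_1,r_2,t_1,t_2)$, which we write as
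$$X=X_0+V'Y,\qquad Y=\mu_1^{-1}\partial_{r_1}-\mu_2^{-1}\partial_{r_2},$$
with $X_0$ the free motion. Functions are called independent if the wedge product of their differentials is not identically zero. The core of Theorem~\ref{th:rational} is the following.

\begin{proposition}\label{prop:core}
If $X$ has a first integral $F\in\FF$ independent of $H$ and $C$, then {\rm(i)} or {\rm(ii)} holds, with complex constants.
\end{proposition}

The proof is completed at the end of Section~\ref{sec:collinear}. To pass to limits without losing independence we need a form of Ziglin's lemma \cite{Z82}. Give variables $y_1,\dots,y_l$ integer weights, and give $q$ weight 0. Let $\d y_j$ have the weight of $y_j$, and $\partial_{y_j}$ the opposite weight. Any non-zero function, form or vector field with coefficients in $K(y_1,\dots,y_l)$ expands in homogeneous terms of decreasing weight. We denote the leading term by a superscript $\circ$ and its weight by $\wt$. Note that $XF=0$ implies $X^\circ F^\circ=0$.

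\begin{lemma}\label{lem:ziglin}
Let $X$ be such a vector field, with $X^\circ q\neq0$. Let $H_1,\dots,H_k,F\in K(y_1,\dots,y_l)$ be independent first integrals, and suppose $H_1^\circ,\dots,H_k^\circ$ are independent. Then $F$ may be replaced by a polynomial in $H_1,\dots,H_k,F$ in such a way that $H_1^\circ,\dots,H_k^\circ,F^\circ$ are independent.
\end{lemma}

\begin{proof}
The integer
$$\operatorname{def}F=\textstyle\sum_j\wt H_j+\wt F-\wt(\d H_1\wedge\dots\wedge\d H_k\wedge\d F)$$
is non-negative, and is zero exactly when the leading terms are independent. Suppose it is positive. On a generic slice $q=\mathrm{const}$ the leading terms are dependent rational functions, so they satisfy a non-trivial relation $\Pi(H_1^\circ,\dots,H_k^\circ,F^\circ)=0$, where $\Pi$ is a polynomial over $\CC$. The left-hand side is an integral of $X^\circ$, which is generically transverse to the slice, so the relation holds identically.

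Give the arguments of $\Pi$ the weights of the corresponding integrals. Each homogeneous component of $\Pi$ is then also a relation. Choose a homogeneous relation $\Pi$ of least degree in the last argument. This degree is positive, and the derivative $\Pi_F$ with respect to that argument does not vanish on the leading terms. For $\tilde F=\Pi(H_1,\dots,H_k,F)$ we have $\wt\tilde F<\wt\Pi$. Replacing $F$ by $\tilde F$ multiplies the wedge product by $\Pi_F(H_1,\dots,H_k,F)$, whose weight is exactly $\wt\Pi-\wt F$. Hence $\operatorname{def}\tilde F<\operatorname{def}F$, and we conclude by induction.
\end{proof}

\section{Fast motions}
\label{sec:fast}

In this section we prove the following.

\begin{proposition}\label{prop:polynomial}
Under the hypothesis of Proposition~\ref{prop:core}, $f$ is a polynomial.
\end{proposition}

\subsection{Free motion}

Without interaction, the particles travel with speeds $\omega_1,\omega_2$ along two great circles that meet at some angle $\iota$. Let $\phi_1,\phi_2$ be their positions measured from a point of intersection, and write $\partial_j=\partial/\partial\phi_j$. Then
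\begin{gather*}
u=\cos q=\cos\phi_1\cos\phi_2+\cos\iota\,\sin\phi_1\sin\phi_2,\\
r_1=-\omega_1\partial_1q,\qquad r_2=\omega_2\partial_2q,\qquad t_1=\omega_1\frac{\sin\iota\,\sin\phi_2}{\sin q},\qquad t_2=\omega_2\frac{\sin\iota\,\sin\phi_1}{\sin q}.
\end{gather*}
Near a generic point, $(\phi_1,\phi_2,\omega_1,\omega_2,\iota)$ are coordinates on the reduced space, in which
$$X_0=\omega_1\partial_1+\omega_2\partial_2,\qquad e_j=\omega_j^2,\qquad C=\mu_1^2\omega_1^2+\mu_2^2\omega_2^2+2\mu_1\mu_2\,\omega_1\omega_2\cos\iota .$$
By analytic continuation the same is true near a generic complex point with $q\in\Delta$.

Fix $\iota$ with $\cos\iota\neq0,\pm1$, and put $x=\phi_1-\phi_2$ and $y=\phi_1+\phi_2$. Then
$$u=A\cos x+B\cos y,\qquad A=\tfrac12(1+\cos\iota),\quad B=\tfrac12(1-\cos\iota),$$
with $AB\neq0$ and $A\neq\pm B$. Since $\CC[\cos x,\cos y]=\CC[u,\cos y]$, the ring $\RR=\CC[e^{\pm ix},e^{\pm iy}]$ is a free $\CC[u]$-module with basis
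\begin{equation}\label{eq:basis}
\cos^jy,\qquad \sin x\cos^jy,\qquad \sin y\cos^jy,\qquad \sin x\sin y\cos^jy\qquad(j\geq0).
\end{equation}

\begin{lemma}\label{lem:level}
For every $u_0\in\CC$, the element $u-u_0$ is prime in $\RR$, and it divides no non-trivial linear combination of $\partial_1u$ and $\partial_2u$.
\end{lemma}

\begin{proof}
Up to a unit, $u-u_0$ is a monic quadratic in $e^{iy}$ over $\CC[e^{\pm ix}]$, with discriminant proportional to
$$(A\cos x-u_0-B)(A\cos x-u_0+B).$$
The two factors have no common zero. The zeros of at least one of them are simple, for otherwise $\{u_0+B,u_0-B\}=\{A,-A\}$ and so $A=\pm B$. Thus the discriminant is not a square, and $u-u_0$ is irreducible, hence prime. A non-trivial linear combination of the $\partial_ju$ is one of $\sin x$ and $\sin y$, which belong to the basis \eqref{eq:basis}.
\end{proof}

It follows that an element of $\RR$ vanishing on an open piece of the curve $u=u_0$ is divisible by $u-u_0$. In particular, no level curve of $u$ contains a piece of a straight line in the $(\phi_1,\phi_2)$-plane.

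Let $L$ be the field of functions of $(\phi_1,\phi_2)$, on a small ball, generated by $e^{i\phi_1}$, $e^{i\phi_2}$ and the functions $g(q)$ with $g\in K$. It is closed under $\partial_1$ and $\partial_2$. For generic $\iota$, a given homogeneous element of $\FF$ becomes an element of $L(\lambda)$ on setting $(\omega_1,\omega_2)=(\lambda,1)$.

\begin{lemma}\label{lem:poles}
Let $G\in L(\lambda)$. If $(\lambda\partial_1+\partial_2)G$ is a polynomial in $\lambda$, then the monic denominator of $G$ has constant coefficients. If $(\lambda\partial_1+\partial_2)G=0$, then $G\in\CC(\lambda)$.
\end{lemma}

\begin{proof}
On a smaller ball, the poles of $G$ are holomorphic functions $\lambda=\xi(\phi_1,\phi_2)$, algebraic over $L$. If $\xi$ is a pole of order $k$, the vanishing of the coefficient of $(\lambda-\xi)^{-k-1}$ in $(\lambda\partial_1+\partial_2)G$ gives
$$\xi\,\partial_1\xi+\partial_2\xi=0 .$$
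Suppose $\xi$ is not constant. Its level curves are then straight lines, on which $\d\phi_1=\xi\,\d\phi_2$. They are not level curves of $u$, so $(\xi,u)$ are coordinates near a generic point.

On a generic level curve of $u$ the elements of $K$ are constants. There $\xi$ is a non-constant function algebraic over $\CC(e^{i\phi_1},e^{i\phi_2})$, a field of transcendence degree 1. Hence, for fixed generic $u$, the functions $e^{i\phi_j(\xi,u)}$ are algebraic in $\xi$. Take two such values $u_0\neq u_1$ and put
$$\psi_j(\xi)=\phi_j(\xi,u_1)-\phi_j(\xi,u_0),\qquad\text{so that}\qquad \psi_1=\xi\,\psi_2 .$$
The functions $e^{i\psi_j}$ are algebraic, and therefore so are the derivatives $\psi_j'$. It follows that $\psi_2=\psi_1'-\xi\psi_2'$ and $\psi_1=\xi\psi_2$ are algebraic too.

Now an algebraic function $\psi$ with $e^{i\psi}$ algebraic is constant. Indeed, on the associated compact Riemann surface $\d\psi$ is a logarithmic differential, so its poles are simple and $\psi$ has none. Thus $\psi_2$ and $\xi\psi_2$ are both constant, whence $\psi_1=\psi_2=0$. This contradicts $u_0\neq u_1$, and proves the first statement.

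For the second, let $G\neq0$ and apply the first statement to $G$ and $1/G$. This gives $G=g\,\tilde G$ with $g\in L$ and $\tilde G\in\CC(\lambda)$. Then $\lambda\partial_1g+\partial_2g=0$ for all $\lambda$, so $g$ is constant.
\end{proof}

\subsection{The first-order term}

\begin{lemma}\label{lem:pde}
Under the hypothesis of Proposition~\ref{prop:core}, for generic $\iota$ there is a non-zero homogeneous polynomial $P$ with constant coefficients such that
\begin{equation}\label{eq:pde}
P(\partial_1,\partial_2)\,f(u)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Give all four velocity variables weight 1, so that $X^\circ=X_0$, $H^\circ=T$ and $C^\circ=C$. By Lemma~\ref{lem:ziglin} we may assume that $T,C,F^\circ$ are independent. If $F^{(2)}$ is the term of $F$ of weight $\wt F-2$, then $XF=0$ gives
\begin{equation}\label{eq:orders}
X_0F^\circ=0,\qquad X_0F^{(2)}+V'\,YF^\circ=0 .
\end{equation}
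By Lemma~\ref{lem:poles}, $F^\circ$ depends only on $(\omega_1,\omega_2,\iota)$, or equivalently, locally, on $(T,C,e_1)$. Hence
$$\d F^\circ=\gamma_1\,\d T+\gamma_2\,\d C+\gamma_3\,\d e_1,$$
where the $\gamma_j$ are integrals of $X_0$ and $\gamma_3\neq0$. By Cramer's rule the $\gamma_j$ are homogeneous elements of $\FF$, of weight $\wt F-2$.

Now $V'\,YT=-X_0V$, $YC=0$ and $Ye_1=2r_1/\mu_1$. The second equation in \eqref{eq:orders} therefore says that
$$G=\frac{\mu_1}{2\gamma_3}\bigl(F^{(2)}-\gamma_1V\bigr)\in\FF\qquad\text{satisfies}\qquad X_0G=-r_1V'=\omega_1\partial_1V .$$
Fix a generic $\iota$ and set $(\omega_1,\omega_2)=(\lambda,1)$. By Lemma~\ref{lem:poles}, $G=N/Q$ with $N=\sum N_k\lambda^k\in L[\lambda]$ and $Q\in\CC[\lambda]$. Write $\lambda Q=\sum p_k\lambda^k$, and choose $l$ greater than the degrees of $N$ and $Q$. Then
$$\partial_1N_{k-1}+\partial_2N_k=p_k\,\partial_1V\qquad(0\leq k\leq l),$$
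where $N_{-1}=N_l=0$. Apply $(-\partial_2)^k\partial_1^{\,l-k}$ and sum over $k$. The left-hand sides cancel, leaving \eqref{eq:pde} with $P=\partial_1\sum_kp_k(-\partial_2)^k\partial_1^{\,l-k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polynomial}]
Let $M$ be the degree of $P$. By the chain rule, \eqref{eq:pde} reads
\begin{equation}\label{eq:chain}
\sum_{k=0}^Mc_k\,f^{(k)}(u)=0,\qquad c_M=P(\partial_1u,\partial_2u),
\end{equation}
where $c_k\in\RR$ is a polynomial of degree at most $k$ in the sines and cosines of $x$ and $y$. Let $c_{kj}(u)$ be the components of $c_k$ in the basis \eqref{eq:basis}.

For each $u_0$ in an open set, the element $\sum_kf^{(k)}(u_0)\,c_k$ of $\RR$ vanishes on a piece of the curve $u=u_0$, so it is divisible by $u-u_0$. This shows that
$$\sum_{k=0}^Mc_{kj}(u)\,f^{(k)}(u)=0\qquad\text{for every }j .$$
Since $P$ is a product of linear forms, Lemma~\ref{lem:level} shows that $c_M$ is not divisible by $u-u_0$ for any $u_0\in\CC$. Thus the polynomials $c_{Mj}$ have no common zero. A suitable combination of the equations above is then a linear differential equation for $f$ with polynomial coefficients and leading coefficient 1. Consequently $f$ is entire, and \eqref{eq:chain} holds for all complex $x$ and $y$.

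Finally, restrict \eqref{eq:chain} to the curve $e^{iy}=\gamma e^{ix}$, where the constant $\gamma\neq0$ is chosen so that $A+\gamma B$ and $P(A+\gamma B,\gamma B-A)$ are non-zero. As $e^{ix}\to\infty$, the values of $u$ fill a neighbourhood of infinity, $c_k=O(|u|^k)$, and $|c_M|$ is bounded below by a positive multiple of $|u|^M$. So the vector $\mathbf f=(f,uf',\dots,u^{M-1}f^{(M-1)})$ satisfies $\|\mathbf f'\|\leq\mathrm{const}\cdot\|\mathbf f\|/|u|$ for large $|u|$. By Gronwall's inequality along rays, $f$ has polynomial growth, and is therefore a polynomial.
\end{proof}

\section{Collinear motions}
\label{sec:collinear}

\subsection{Linearization}

The motions along a common geodesic form the invariant set $t_1=t_2=0$. Put
$$s=r_2-r_1,\qquad \Omega=\frac{\mu_1r_1+\mu_2r_2}{\mu_1+\mu_2},\qquad \nu=\frac{\mu_1\mu_2}{\mu_1+\mu_2},\qquad \delta=\frac{\mu_1-\mu_2}{\mu_1+\mu_2}.$$
On this set $\Omega$ and $E=\frac12\nu s^2+V$ are conserved, and $C=(\mu_1+\mu_2)^2\Omega^2$. The normal variational equations are the equations $\dot t_j=-\varpi_jr_j$ of \eqref{eq:motion}, with $q,r_1,r_2$ taken from a collinear motion. In the variables
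$$v_1=t_2e^{-iq/2}-t_1e^{iq/2},\qquad v_2=t_2e^{iq/2}-t_1e^{-iq/2}$$
they become
$$\dot v_1=\tfrac i2(r_1+r_2)v_1-\frac{s}{\sin q}\,v_2,\qquad \dot v_2=-\tfrac i2(r_1+r_2)v_2-\frac{s}{\sin q}\,v_1 .$$
Fix $E$, so that $s=\sqrt{2(E-V)/\nu}$ is an element of $K$. Since $\dot q=s$ and $r_1+r_2=2\Omega+\delta s$, taking $q$ as independent variable gives
\begin{equation}\label{eq:nve}
v_1'=\tfrac i2\chi\,v_1-\frac{v_2}{\sin q},\qquad v_2'=-\tfrac i2\chi\,v_2-\frac{v_1}{\sin q},\qquad\text{where}\quad \chi=\frac{2\Omega}{s}+\delta .
\end{equation}
The function $s$ does not depend on $\Omega$, because the collinear problem does have Galilean symmetry. We may therefore regard $\Omega$ as an indeterminate.

\begin{lemma}\label{lem:quadratic}
Suppose \eqref{eq:nve} has a first integral that is a homogeneous rational function of $(v_1,v_2)$, not independent of these variables, with coefficients algebraic over $K(\Omega)$. Then, after shrinking $\Delta$, it has a non-zero first integral
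\begin{equation}\label{eq:W}
W=w^+v_1^2+w^0v_1v_2+w^-v_2^2,\qquad w^+,w^0,w^-\in K[\Omega].
\end{equation}
\end{lemma}

\begin{proof}
Factor the integral as $c\prod\ell^{\,n_\ell}$ over the algebraic closure of $K(\Omega)$, with non-proportional linear forms $\ell$ and integers $n_\ell\neq0$. With primes denoting derivatives along \eqref{eq:nve},
\begin{equation}\label{eq:logder}
c'/c+\textstyle\sum_\ell n_\ell\,\ell'/\ell=0,
\end{equation}
so each $\ell$ divides $\ell'$. This excludes $\ell=v_2$, and for $\ell=v_1-zv_2$ it means
\begin{equation}\label{eq:riccati}
z'=i\chi z+\frac{z^2-1}{\sin q},\qquad \frac{\ell'}{\ell}=\tfrac i2\chi+\frac{z}{\sin q}.
\end{equation}

Expand all algebraic functions in Puiseux series at $\Omega=\infty$, and call the leading exponent of $\Omega$ the degree. Differentiation does not raise the degree, and $\chi$ has degree 1. Hence any solution $z$ of the Riccati equation in \eqref{eq:riccati} has degree $-1$ or $1$. If $z$ and $\tilde z$ were distinct solutions of degree $-1$, then $z-\tilde z$ would have logarithmic derivative $i\chi+(z+\tilde z)/\sin q$ of degree 1, which is impossible. Applying the same argument to $1/z$, we see that there is at most one solution of each degree.

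Up to terms of degree at most 0, the ratio $\ell'/\ell$ is $i\Omega/s$ when $z$ has degree $-1$, and $-i\Omega/s$ when it has degree 1. By \eqref{eq:logder}, both solutions $z_1,z_2$ must therefore occur. Their conjugates over $K(\Omega)$ also solve the Riccati equation, so $(v_1-z_1v_2)(v_1-z_2v_2)$ has coefficients in $K(\Omega)$.

Rescale this form to obtain $W$ with coprime coefficients in $K[\Omega]$. Then $W'=\Lambda W$, where $\Lambda\in K(\Omega)$ has degree at most 0. As $W'$ has polynomial coefficients, $\Lambda$ is a polynomial, and so $\Lambda\in K$. Multiplying $W$ by $\exp(-\int\Lambda\,\d q)$ gives the integral.
\end{proof}

\subsection{Conditions on the masses and the potential}

\begin{proposition}\label{prop:gap}
Let $V$ be a non-constant rational function of $e^{iq}$, and let $E\neq V(0),V(\pi)$. If \eqref{eq:nve} has a non-zero integral of the form \eqref{eq:W}, then {\rm(i)} or {\rm(ii)} holds.
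\end{proposition}

\begin{proof}
The condition $W'=0$ reads
\begin{equation}\label{eq:w}
(w^\pm)'\pm i\chi\,w^\pm=\frac{w^0}{\sin q},\qquad (w^0)'=\frac{2(w^++w^-)}{\sin q},
\end{equation}
and it implies that $(w^0)^2-4w^+w^-$ is independent of $q$. Let $N$ be the degree of $W$ in $\Omega$, and let $w_k^\pm,w_k^0$ be the coefficients of $\Omega^{N-k}$. From \eqref{eq:w} we find that $w_0^\pm=0$ and that $w_0^0$ is a non-zero constant, which we take to be 1. Then
\begin{align}
\pm\frac{2i}{s}\,w_{k+1}^\pm&=\frac{w_k^0}{\sin q}-(w_k^\pm)'\mp i\delta\,w_k^\pm &&(k\geq0),\label{eq:rec1}\\
2w_k^0&=\mathrm{const}+\sum_{0<j<k}\bigl(4w_j^+w_{k-j}^--w_j^0w_{k-j}^0\bigr) &&(k\geq1).\label{eq:rec2}
\end{align}
This is a form of the recursion for the AKNS hierarchy \cite{AKNS}, and it must terminate, since all coefficients with $k>N$ vanish. It shows that the coefficients lie in $\CC(e^{iq},s)$. They are thus algebraic functions of $e^{iq}$, with Puiseux expansions everywhere, so the asymptotic relations below may be differentiated. We examine each kind of singular point in turn.

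\paragraph{Poles with $\sin q\neq0$.}
Suppose $V$ has a pole of order $n\geq1$ at $q_*$, where $\sin q_*\neq0$. Put $\zeta=q-q_*$ and $h=1+n/2$, so that $s/\zeta$ has exact order $\zeta^{-h}$. We claim that for all $k\geq1$,
$$w_k^\pm\sim\beta_k^\pm\,\zeta\,(s/\zeta)^k\quad\text{with }\beta_k^\pm\neq0,\qquad w_k^0=o\bigl((s/\zeta)^k\bigr).$$
This holds for $k=1$, as $w_1^\pm=\pm s/(2i\sin q)$ and $w^0_1$ is constant. If it holds up to $k$, then the dominant term on the right of \eqref{eq:rec1} is $-(w_k^\pm)'\sim(kh-1)\beta_k^\pm(s/\zeta)^k$, and $kh>1$. Together with \eqref{eq:rec2} this gives the claim for $k+1$. The recursion would never terminate, so there is no such pole.

\paragraph{The points $q=0$ and $q=\pi$.}
The shift $q\mapsto q+\pi$, combined with $w^\pm\mapsto-w^\pm$, preserves the form of \eqref{eq:w}, so it is enough to consider $q=0$. Let $n\geq0$ be the order of the pole of $V$ there, with $n=0$ if $V$ is regular, and again put $h=1+n/2$. Since $E\neq V(0)$, the function $g=s/(2iq)$ has exact order $q^{-h}$. In terms of $\sigma=w^++w^-$ and $\eta=w^+-w^-$, equations \eqref{eq:w} are
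\begin{equation}\label{eq:sigma}
\sigma'+i\chi\eta=\frac{2w^0}{\sin q},\qquad \eta'+i\chi\sigma=0,\qquad (w^0)'=\frac{2\sigma}{\sin q}.
\end{equation}
By \eqref{eq:rec1} and \eqref{eq:rec2}, the coefficients $\sigma_k,\eta_k,w_k^0$ are $O(g^k)$. Denote the limits of their quotients by $g^k$ by $\hat\sigma_k,\hat\eta_k,\hat w_k$. Then \eqref{eq:sigma} gives
$$\hat\eta_{k+1}=2\hat w_k+kh\,\hat\sigma_k,\qquad \hat\sigma_{k+1}=kh\,\hat\eta_k,\qquad -kh\,\hat w_k=2\hat\sigma_k .$$
Hence $\hat\eta_1=2$, $\hat\sigma_2=2h$, and
$$\hat\sigma_{k+2}=(k+1)h\Bigl(kh-\frac4{kh}\Bigr)\hat\sigma_k\qquad(k\geq1).$$
If $h>1$ then $\hat\sigma_k\neq0$ for every even $k\geq2$, which is impossible. So $V$ is regular at 0, and $\sigma_2$ has a double pole there.

We can now fix a value $\Omega\neq0$ for which $\sigma$ has a pole of order $l\geq2$ at $q=0$. By \eqref{eq:sigma}, $\eta=O(q^{1-l})$ and $w^0\sim-2\sigma/l$, and the first equation gives $l=2$. Normalize so that $\sigma=q^{-2}+\gamma q^{-1}+\cdots$. Then $w^0=-q^{-2}-2\gamma q^{-1}+\cdots$, and the terms in $q^{-2}$ of the first equation give $-\gamma=-4\gamma$, so $\gamma=0$. By the second equation $\chi\sigma$ has no residue, whence $\chi'(0)=0$, that is, $s'(0)=0$. We conclude that
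\begin{equation}\label{eq:critical}
V'(0)=V'(\pi)=0 .
\end{equation}

\paragraph{The points at infinity.}
We now know that $V$ is a Laurent polynomial in $e^{iq}$. Let $\epsilon=\pm1$ be such that $V$ has a pole, of order $n\geq1$, as $\operatorname{Im}q\to\epsilon\infty$; there is at least one such sign. In this limit $s$ and $\sin q$ tend to infinity, and the logarithmic derivative of $s^k/\sin q$ tends to $-i\epsilon(kn/2-1)$. By induction, \eqref{eq:rec1} and \eqref{eq:rec2} give, for $k\geq1$,
$$w_k^\pm=\bigl(\beta_k^\pm+o(1)\bigr)\frac{s^k}{\sin q},\qquad w_k^0=o(s^k),$$
where now
$$\pm2i\beta_1^\pm=1,\qquad \pm2\beta_{k+1}^\pm=\Bigl(\epsilon\bigl(\tfrac12kn-1\bigr)\mp\delta\Bigr)\beta_k^\pm .$$
Since the recursion terminates, there are positive integers $k_+$ and $k_-$ with $\frac12k_\pm n=1\pm\epsilon\delta$. Adding these two equations,
$$(k_++k_-)\,n=4 .$$
So either $n=2$ and $\delta=0$, or $n=1$ and $\delta\in\{0,\frac12,-\frac12\}$.

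Thus $V$ is a trigonometric polynomial of degree at most 2, and by \eqref{eq:critical} it contains neither $\sin q$ nor $\sin2q$. If it contains $\cos2q$, then $\delta=0$ and the masses are equal. Otherwise it is linear in $\cos q$, and the mass ratio is $1$, $3$ or $1/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Proposition~\ref{prop:polynomial}, $V$ is a polynomial in $\cos q$. Give $t_1,t_2$ weight $-1$ and $r_1,r_2$ weight 0. Then $X^\circ$ is the collinear system together with its normal variational equations, and
$$H^\circ=E+\tfrac12(\mu_1+\mu_2)\Omega^2,\qquad C^\circ=(\mu_1+\mu_2)^2\Omega^2$$
are independent. By Lemma~\ref{lem:ziglin} we may assume that $F^\circ$ is independent of them. It is a homogeneous rational function of $(v_1,v_2)$ with coefficients in $K(s,\Omega)$, where for the moment $s$ is a variable. It does depend on $(v_1,v_2)$, since the 3-dimensional collinear system cannot have three independent integrals.

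For all but finitely many $E$, the substitution $s=\sqrt{2(E-V)/\nu}$ leaves $F^\circ$ defined and dependent on $(v_1,v_2)$. The result follows from Lemma~\ref{lem:quadratic} and Proposition~\ref{prop:gap}.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

\subsection{Rational integrals}

In view of Proposition~\ref{prop:integrals}, to prove Theorem~\ref{th:rational} it remains to extend Proposition~\ref{prop:core} to higher dimensions and to smooth data.

\paragraph{Higher dimensions.}
Let $d\geq3$, still with $\kappa=1$ and coefficients in $K$. Eliminate $\tau_{22}$ in favour of $\Gamma$, and give $\Gamma$ weight $-1$ and $r_1,r_2,\tau_{11},\tau_{12}$ weight 0. Since $\Gamma$ is conserved, the leading terms of the vector field, of $H$ and of $C$ are obtained by putting $\Gamma=0$ in their coefficients. Given an additional integral, Lemma~\ref{lem:ziglin} applied to $H,C,\Gamma$ produces a leading term
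$$\Gamma^k\,\tilde F(q,r_1,r_2,\tau_{11},\tau_{12}),$$
in which $\tilde F$ is an integral of the system on $\Gamma=0$ independent of $H$ and $C$. The substitution $\tau_{11}=t_1^2$, $\tau_{12}=t_1t_2$ identifies this system locally with \eqref{eq:motion}, and turns $\tilde F$ into an element of $\FF$. So Proposition~\ref{prop:core} holds in every dimension.

\paragraph{Smooth potentials.}
Let $j=3$ if the masses are equal, $j=2$ if their ratio is 3 or $1/3$, and $j=1$ otherwise. We must show that the existence of an additional rational integral implies
\begin{equation}\label{eq:conclusion}
\Bigl(\frac1{\Sk(q)}\frac{\d}{\d q}\Bigr)^{j}V=0 .
\end{equation}
This has been proved when $V$ and the coefficients of the integral are meromorphic on a disc. To reduce to that case we use Seidenberg's embedding theorem \cite{Se,PPR}: \emph{if $K_0$ is a finitely generated differential field of meromorphic functions on a domain in $\CC$, then every finitely generated differential field extension of $K_0$ embeds, over $K_0$, in the field of meromorphic functions on a subdomain.}

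Let $q_0\in I$ be the $q$-coordinate of a point where the integral is defined and independent of $H$ and the Casimirs. Take $K_0=\mathbb{Q}(i,\sqrt\kappa,\mu_1,\mu_2,e^{i\sqrt\kappa\,q})$, regarded as a subfield of the formal Laurent series at $q_0$. Extend it by the Taylor series of $V$ and of the finitely many coefficients of the integral.

After clearing denominators, conservation of the integral is expressed by the vanishing of certain differential polynomials over $K_0$ in these functions. That the denominator is non-zero and the integral independent is expressed by the non-vanishing of others. Both properties pass to the Taylor series, and are preserved by an embedding of differential fields. Hence the meromorphic image of the Taylor series of $V$ satisfies \eqref{eq:conclusion}, and so does the series itself. In particular \eqref{eq:conclusion} holds at $q_0$. Such points are dense in $I$, which proves Theorem~\ref{th:rational}. \qed

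\subsection{Meromorphic integrals}

For Theorem~\ref{th:meromorphic} we use two classical results. The first is due to Ziglin \cite{Z82}: \emph{if a holomorphic Hamiltonian system with 2 degrees of freedom has a meromorphic integral independent of the Hamiltonian near a non-constant phase curve, then the monodromy group of the normal variational equations has a non-constant rational invariant.} The second is Schlesinger's theorem \cite[Ch.\,5]{vdPS}: \emph{the monodromy group of a linear system with regular singularities on a compact Riemann surface is Zariski dense in its differential Galois group.} In particular, a rational expression in the solutions that is fixed by the monodromy is meromorphic on the compact surface.

Rescale to $\kappa=1$, so that $V$ is a rational function of $e^{iq}$. Fix a regular value $E$ of $V$, different from its values at $e^{iq}=0,\infty,\pm1$. Let $\Bbbk\subset\CC$ be a countable algebraically closed field containing $E$, the masses and the coefficients of $V$. Suppose that $c\notin\Bbbk$ and that the leaf $C=c$ carries a meromorphic integral independent of $H$. We show that (i) or (ii) holds.

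Put $\Omega_0=\sqrt c/(\mu_1+\mu_2)$. The collinear motions with $\Omega=\Omega_0$ and the chosen $E$ form a phase curve in this leaf. It is the irreducible curve $\frac12\nu s^2+V=E$ in the $(e^{iq},s)$-plane, with finitely many points removed. Its normal variational equations are \eqref{eq:nve}, except that $(v_1,v_2)$ is only defined up to sign. By taking a non-constant homogeneous term in the expansion of Ziglin's invariant and squaring it, we obtain a homogeneous invariant of the monodromy of \eqref{eq:nve}.

The differentials $\d q$, $\d q/s$ and $\d q/\sin q$ have at most simple poles on the compactified curve, so the singularities of \eqref{eq:nve} are regular. Compose the invariant with the inverse of a fundamental matrix. By Schlesinger's theorem this gives a first integral of \eqref{eq:nve}, for $\Omega=\Omega_0$, that is rational in $(e^{iq},s,v_1,v_2)$. It is homogeneous in $(v_1,v_2)$ and depends on these variables.

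Once the degrees of numerator and denominator are fixed, these properties are expressed by finitely many polynomial equations and inequations in the numerical coefficients, defined over $\Bbbk(\Omega_0)$. By the Nullstellensatz they have a solution algebraic over $\Bbbk(\Omega_0)$. But $\Omega_0$ is transcendental over $\Bbbk$, so it may be replaced by the indeterminate $\Omega$. This yields an integral satisfying the hypothesis of Lemma~\ref{lem:quadratic}, and Proposition~\ref{prop:gap} completes the proof of Theorem~\ref{th:meromorphic}. \qed

\end{document}
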